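\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bbm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\I}{{\rm i}}
\newcommand{\rk}{\mathfrak r}
\newcommand{\Id}{\mathbbm{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\DR}{{\mathcal D}}
\newcommand{\FR}{{\mathcal F}}
\newcommand{\GR}{{\mathcal G}}
\newcommand{\PR}{{\mathcal P}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\BH}{{\mathbb H}}
\newcommand{\BL}{{\mathbb L}}
\newcommand{\Kred}{{\mathbb K}^{\rm red}_{n,\rk,\rho}}
\newcommand{\Ltac}{{\mathbb L}^{\rm dTac}}

\title{A Hankel projection and the discrete tacnode kernel for skew-Aztec rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
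Adler, Johansson and van Moerbeke proved that random domino tilings of a large skew-Aztec rectangle are described, near the split tacnode, by the discrete tacnode kernel. Their argument rests on the inversion of a large Toeplitz matrix with a singular symbol. This paper gives a short proof in which no such matrix occurs. We write down the inverse Kasteleyn matrix in terms of a projection onto the polynomials of degree less than $\rk$, the number of filaments, and verify the formula by Cauchy's theorem. After rescaling, the correlation kernel consists of five terms, which converge one by one to the five terms of the discrete tacnode kernel. The proof also covers the two families of rectangles that were left open.
\end{abstract}

\tableofcontents

\section{Introduction}

A random tiling of a large planar domain typically separates into frozen and liquid regions \cite{KOS}. The statistics of the tiles near the interface are expected to depend only on its local shape. Three of the known limits are discrete in one direction and continuous in the other. The {\em GUE-minor process} appears where a liquid region touches the boundary \cite{JN,OR}, and the {\em cusp-Airy process} at a cusp containing two frozen phases \cite{DJM}. The {\em discrete tacnode process} appears at a split tacnode, where two liquid regions touch between two different frozen phases and are joined by finitely many filaments.

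The discrete tacnode kernel was first met, in a special case, for double Aztec diamonds \cite{ACJvM}, and then in general for lozenge tilings of hexagons with cuts \cite{AJvM1,AJvM2}. Adler, Johansson and van Moerbeke \cite{AJvM} showed that it also governs domino tilings of {\em skew-Aztec rectangles}. See \cite{AvM} for a survey.

The proof in \cite{AJvM}, the only one we know of, starts from nonintersecting paths. These lead to a Toeplitz matrix of growing size, whose symbol has nonzero winding number. The symbol is deformed by auxiliary parameters so that the Borodin--Okounkov formula applies. One then passes through two further kernels, reduces Fredholm determinants to finite ones, and integrates out the parameters with the help of Schur function expansions. The answer, however, involves only a fixed number of integrations. This suggests two questions:

\smallskip
\noindent{\em (i) Can the limit be read off directly from the Kasteleyn matrix?}

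\noindent{\em (ii) Does it hold for the rectangles to which the deformation in \cite{AJvM} was not applied?}
\smallskip

We answer both affirmatively. The Kasteleyn equation has explicit rational solutions depending on a complex parameter. Integrating them against a suitable weight gives the boundary conditions on the two long sides of the rectangle. What remains is a system of just $\rk$ linear conditions, where $\rk$ is the number of filaments, and it is solved by a projection onto polynomials of degree less than $\rk$. The multiple integrals in the discrete tacnode kernel turn out to be the classical integral formulas for this projection. The only results we quote are the Kasteleyn--Kenyon theorem and Andr\'eief's identity.

Several ingredients have precedents. A formula for the inverse Kasteleyn matrix of the Aztec diamond was proved by direct verification in \cite{CJY}, and generating functions were used to solve the Kasteleyn equation in \cite{CY}. Contour integrals of explicit solutions of that equation give the inverse for general weights and for other domains in \cite{BdT,BBG}; see also \cite{Tau}. Non-Hermitian orthogonality on a contour was applied to tilings in \cite{DK}. Pad\'e approximants and Riemann--Hilbert problems describe Aztec diamonds with parts removed in \cite{CC,CG}. Lemma \ref{Heine} consists of known formulas for averages of characteristic polynomials \cite{BDS,BS}, which we reprove. The contribution of this paper is formula (\ref{inverse}) for the skew-Aztec rectangle and the derivation of the limit from it.

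\section{Skew-Aztec rectangles: geometry and main results}

We use the coordinates $(\xi,\eta)$ of \cite{AJvM} on the checkerboard. A step to the right adds $(1,1)$, and a step down adds $(1,-1)$. Let $B_{j,k}$ be the blue square centered at $(2j,2k-1)$, and $W_{j,k}$ the white square centered at $(2j+1,2k)$. For $n,M\geq1$ and $m\geq0$, the {\em skew-Aztec rectangle} $\DR$ consists of the following squares, where $0\leq j\leq m+M-1$:
\begin{equation}\label{domain}
\begin{aligned}
&B_{j,k}\ \text{ for } 1\leq k\leq n, &&\text{and } B_{j,0}\ \text{ if } j\geq M;\\
&W_{j,k}\ \text{ for } 0\leq k\leq n-1, &&\text{and } W_{j,n}\ \text{ if } j\leq m-1.
\end{aligned}
\end{equation}
There are $n(m+M)+m$ squares of each color. The two cuts are at the ends of the partial rows $B_{j,0}$ and $W_{j,n}$. For $m=n$ one obtains the double Aztec diamond. Except in Theorem \ref{case2} and Section \ref{sec:case2}, we assume that
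\begin{equation}\label{param}
\rho:=m-M+1\geq0,\qquad \rk:=n-M+1\geq0 .
\end{equation}

A domino tiling of $\DR$ has probability proportional to $a^{\#\{\text{vertical dominos}\}}$, with $a>0$. The square $B_{j,k}$ carries a {\em red dot} if it forms a domino with $W_{j,k}$, its right neighbor, or with $W_{j,k-1}$, the neighbor below it. The parameter $\rk$ is the number of dots on each of the $\rho+1$ lines $\xi=2j$ with $M-1\leq j\leq m$.

Define the Kasteleyn matrix $K$, with rows indexed by the white squares of $\DR$ and columns by the blue ones, by
\begin{equation}\label{Kast}
(Kf)(W_{j,k})=f(B_{j,k})-af(B_{j,k+1})-f(B_{j+1,k+1})-af(B_{j+1,k}),
\end{equation}
where $f=0$ outside $\DR$. Every bounded face of the adjacency graph is a square, and the product of the four entries around it is negative. In this situation the Kasteleyn--Kenyon theorem \cite{Ka,Ke} says that $|\det K|$ is the total weight of the tilings and that, if it is nonzero, distinct dominos $(W_1,B_1),\dots,(W_s,B_s)$ all occur with probability
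\[
\det\bigl(K(W_i,B_i)\,K^{-1}(B_l,W_i)\bigr)_{1\leq i,l\leq s}.
\]
Sum over the two choices of each $W_i$ that produce a dot at $B_i$. By multilinearity, the red dots form a determinantal process with kernel
\begin{equation}\label{Kred}
\Kred(\xi_1,\eta_1;\xi_2,\eta_2)=K^{-1}(B_{j_2,k_2},W_{j_1,k_1})-aK^{-1}(B_{j_2,k_2},W_{j_1,k_1-1}),
\end{equation}
where $(\xi_i,\eta_i)=(2j_i,2k_i-1)$, and a term is omitted if its white square is not in $\DR$. This is also how the kernel is formed in \cite[Section 4.3]{AJvM}. Other admissible signs in (\ref{Kast}) would only conjugate it, and ours give the conjugating factor used there.

Keeping $\rk,\rho$ and $\beta\in\BR$ fixed, introduce the scaling
\begin{equation}\label{scaling}
t=\frac1{\sqrt n},\qquad a=1+\beta t,\qquad \xi_i=2m-2\tau_i,\qquad \eta_i=n-1+y_i\sqrt n .
\end{equation}
Here $\tau_i\in\BZ$, and $y_i$ runs through the lattice of mesh $2t$ on which $\eta_i$ is odd.

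To describe the limit, set
\begin{equation}\label{limitfns}
\begin{gathered}
\FR(u)=u^{\rho-\tau_1}e^{-\frac{u^2}2+(\beta+y_1)u},\qquad
\GR(u)=u^{\tau_2}e^{-\frac{u^2}2+(\beta-y_2)u},\\
\omega(u)=u^{-\rho}e^{u^2-2\beta u},\qquad d\nu(u)=\omega(u)\frac{du}{2\pi\I}.
\end{gathered}
\end{equation}
Let $L$ be the upward line $1+\I\BR$ and $\Gamma_0$ a small positively oriented circle about $0$. The functions
\[
\omega\FR=u^{-\tau_1}e^{\frac{u^2}2-(\beta-y_1)u},\qquad
\omega\GR=u^{\tau_2-\rho}e^{\frac{u^2}2-(\beta+y_2)u}
\]
and $\omega$ have Gaussian decay on $L$. With $\Delta_s(w)=\prod_{1\leq\alpha<\alpha'\leq s}(w_{\alpha'}-w_\alpha)$, put
\begin{equation}\label{Theta}
\begin{aligned}
\Theta_\rk(u,v)&=\frac1{\rk!}\int_{L^\rk}\Delta_\rk(w)^2\prod_{\alpha}\frac{v-w_\alpha}{u-w_\alpha}\,d\nu(w_\alpha),\\
\Theta^\pm_{\rk\mp1}(u,v)&=\frac1{(\rk\mp1)!}\int_{L^{\rk\mp1}}\Delta_{\rk\mp1}(w)^2\prod_{\alpha}\bigl((u-w_\alpha)(v-w_\alpha)\bigr)^{\pm1}d\nu(w_\alpha),
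\end{aligned}
\end{equation}
and $\Theta^+_{-1}=0$. The {\em discrete tacnode kernel} of \cite{AJvM} is
\begin{equation}\label{Ltac}
\begin{aligned}
\Ltac_{\rk,\rho,\beta}(\tau_1,y_1;\tau_2,y_2)={}&-\BH^{\tau_1-\tau_2}(y_1-y_2)\\
&+\oint_{\Gamma_0}\frac{du}{2\pi\I}\int_L d\nu(v)\,\frac{\FR(u)\GR(v)}{v-u}\,\frac{\Theta_\rk(u,v)}{\Theta_\rk(0,0)}\\
&+\oint_{\Gamma_0}\frac{du}{2\pi\I}\int_L d\nu(v)\,\frac{\GR(u)\FR(v)}{v-u}\,\frac{\Theta_\rk(u,v)}{\Theta_\rk(0,0)}\\
&+\int_Ld\nu(u)\int_Ld\nu(v)\,\FR(u)\GR(v)\,\frac{\Theta^+_{\rk-1}(u,v)}{\Theta_\rk(0,0)}\\
&-\oint_{\Gamma_0}\frac{du}{2\pi\I}\oint_{\Gamma_0}\frac{dv}{2\pi\I}\,\FR(u)\GR(v)\,\frac{\Theta^-_{\rk+1}(u,v)}{\Theta_\rk(0,0)},
\end{aligned}
\end{equation}
where $\BH^\ell(y)=\frac{y^{\ell-1}}{(\ell-1)!}\Id_{y>0}$ for $\ell\geq1$ and $\BH^\ell=0$ for $\ell\leq0$, except that $\BH^1(0)=\frac12$. We show in Section \ref{sec:limitkernel} that $\Theta_\rk(0,0)\neq0$.

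\medskip
\noindent\underline{\em Remark 1}: In \cite{AJvM} one has $\BH^1(0)=1$, and the discrepancy, which lives on the null set $y_1=y_2$, is discarded. The value $\frac12$ is the true limit there, as already noted in \cite{ACJvM}.

\begin{theorem}\label{main}
Fix integers $\rk,\rho\geq0$ and $\tau_1,\tau_2$, and $\beta\in\BR$. Under (\ref{param}) and (\ref{scaling}), the rectangle $\DR$ is tilable for large $n$, and as $n\to\infty$,
\[
\sqrt n\;\frac{(-a)^{\frac{\eta_1-\eta_2}2}}{1+a^2}\Bigl(\frac a{\sqrt n}\Bigr)^{\frac{\xi_2-\xi_1}2}\Kred(\xi_1,\eta_1;\xi_2,\eta_2)
=\Ltac_{\rk,\rho,\beta}(\tau_1,y_1;\tau_2,y_2)+o(1),
\]
uniformly for bounded $y_1,y_2$.
\end{theorem}

Since $\Delta\eta_2=\sqrt n\,dy_2$, the case $\rho\geq\rk\geq1$ is the main theorem of \cite{AJvM} (Theorem 2.2 of the arXiv version). The case $\rho<\rk$ was conjectured there. The same kernel was also expected for rectangles with $m\leq M-1$. The next theorem confirms this, up to a reflection.

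\begin{theorem}\label{case2}
Fix instead $\rho:=M-1-m\geq0$ and $\rk:=n-m\geq0$, and put $\xi_i=2(M-1)-2\tau_i$ in (\ref{scaling}). Then Theorem \ref{main} holds with $a/\sqrt n$ replaced by $-a/\sqrt n$ and with limit $\Ltac_{\rk,\rho,-\beta}(\tau_1,-y_1;\tau_2,-y_2)$.
\end{theorem}

\noindent{\em Outline of the paper:} Section \ref{sec:inverse} gives $K^{-1}$. In Section \ref{sec:rescale} we rescale and split the kernel into five terms. Section \ref{sec:limitkernel} writes (\ref{Ltac}) in the same form, and Section \ref{sec:limit} takes the limit, which proves Theorem \ref{main}. Section \ref{sec:case2} contains the changes needed for Theorem \ref{case2}.

\section{A Hankel projection and the inverse Kasteleyn matrix}\label{sec:inverse}

For $f$ meromorphic near $0$, let $f^-$ be its principal part at $0$, and let $f^+=f-f^-$. Let $\PR$ be the space of polynomials of degree less than $\rk$. Given a symmetric bilinear form $\la\cdot,\cdot\ra$ whose Gram matrix $H=(\la z^i,z^l\ra)_{0\leq i,l<\rk}$ is invertible, define
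\begin{equation}\label{proj}
\Pi f=\sum_{0\leq i,l<\rk}\la f,z^i\ra\,(H^{-1})_{il}\,z^l,\qquad [f,g]=\la f-\Pi f,g\ra .
\end{equation}
Thus $\Pi$ is the orthogonal projection onto $\PR$. The form $[\cdot,\cdot]$ is symmetric and vanishes when one argument lies in $\PR$. For $\rk=0$ we have $\Pi=0$ and $\det H=1$.

In this section the form is
\begin{equation}\label{form}
\la f,g\ra=\oint_\gamma f(z)g(z)\,\Omega(z)\frac{dz}{2\pi\I},\qquad
\Omega(z)=\frac1{z^\rho(1+az)^n(z-a)^{n+1}},
\end{equation}
where $\gamma$ is a positively oriented simple contour surrounding $0$ and $-1/a$, but not $a$. Then $H$ is a Hankel matrix. To the squares $W_{j,k}$ and $B_{j,k}$ we attach, respectively, the functions
\begin{equation}\label{FG}
F_{j,k}=z^{j-M+1}(1+az)^k(z-a)^{n-k},\qquad
G_{j,k}=z^{m-j}(1+az)^{n-k}(z-a)^k .
\end{equation}
They satisfy
\begin{gather}
\Omega\,F_{j',k'}\,G_{j,k}=z^{j'-j}(1+az)^{k'-k}(z-a)^{k-k'-1},\label{product}\\
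G_{j,k}-aG_{j,k+1}=\frac{1+a^2}{1+az}\,G_{j,k}=G_{j+1,k+1}+aG_{j+1,k}.\label{null}
\end{gather}

\begin{proposition}\label{prop:inverse}
If $\det H\neq0$, then $K$ is invertible, and
\begin{equation}\label{inverse}
K^{-1}(B_{j,k},W_{j',k'})=\bigl[F_{j',k'}^+,G_{j,k}^+\bigr]-\Id_{j\leq j'}\,\la F_{j',k'},G_{j,k}\ra .
\end{equation}
\end{proposition}

\begin{proof}
Fix $W_{j',k'}\in\DR$ and write $F=F_{j',k'}$. Since $0\leq k'\leq n$, this is a Laurent polynomial. Hence $U:=F^+-\Pi F^+$ is a polynomial, and
\begin{equation}\label{U}
\la U,\PR\ra=0,\qquad U-F=O(z^{\rk-1})\ \text{ as } z\to\infty .
\end{equation}
The right-hand side of (\ref{inverse}) is
\[
f(B_{j,k}):=\la U,G_{j,k}^+\ra-\Id_{j\leq j'}\la F,G_{j,k}\ra,
\]
which makes sense for all $(j,k)\in\BZ^2$.

\smallskip
{\bf Step 1. The equation on the whole checkerboard.} Insert $f$ in the right-hand side of (\ref{Kast}). By (\ref{null}), the first term of $f$ contributes $0$, and so does the second unless $j=j'$. For $j=j'$, (\ref{product}) and (\ref{null}) give
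\[
-\la F,G_{j,k}-aG_{j,k+1}\ra=-(1+a^2)\oint_\gamma\frac{(1+az)^{k'-k-1}}{(z-a)^{k'-k+1}}\,\frac{dz}{2\pi\I}=\Id_{k=k'} .
\]
Indeed, for $k<k'$ there is no pole inside $\gamma$. For $k>k'$ there is none outside, and the integrand is $O(z^{-2})$. For $k=k'$ the residue at $-1/a$ is $-1/(1+a^2)$.

\smallskip
{\bf Step 2. The boundary conditions.} We show that $f$ vanishes on the blue squares $B_{j,k}\notin\DR$ adjacent to $\DR$. By (\ref{domain}) they are of three kinds.

{\em (a) $j=m+M$ and $0\leq k\leq n$.} Here $j>j'$, and $G_{j,k}^+$ is a polynomial of degree at most $n-M=\rk-1$. So $f=0$ by (\ref{U}).

In the other two cases $j\leq m$. Hence $G^+_{j,k}=G_{j,k}$, and
\begin{equation}\label{bdry}
f(B_{j,k})=\oint_\gamma\bigl(U-\Id_{j\leq j'}F\bigr)\,\Omega\,G_{j,k}\,\frac{dz}{2\pi\I}.
\end{equation}

{\em (b) $k=0$ and $0\leq j\leq M-1$.} Here $\Omega G_{j,k}=z^{M-1-j}(z-a)^{-n-1}$. By this and (\ref{product}), the integrand of (\ref{bdry}) has no pole inside $\gamma$. So $f=0$.

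{\em (c) $k=n+1$ and $0\leq j\leq m$.} Here $\Omega G_{j,k}=z^{M-1-j}(1+az)^{-n-1}$, so the integrand has no pole outside $\gamma$. At infinity $\Omega G_{j,k}=O(z^{-\rk-1})$. By (\ref{U}) and (\ref{product}), the integrand is therefore
\[
(U-F)\,\Omega G_{j,k}+\Id_{j>j'}\,\Omega FG_{j,k}=O(z^{-2}).
\]
So again $f=0$.

\smallskip
The two steps show that the restriction of $f$ to $\DR$ satisfies $Kf=\delta_{W_{j',k'}}$. Thus (\ref{inverse}) is a right inverse of the square matrix $K$.
\end{proof}

\section{From $\Kred$ to the rescaled kernel $\BL_n$}\label{sec:rescale}

Under (\ref{scaling}) we have $j_i=m-\tau_i$ and $k_i=\frac12(n+y_i\sqrt n)$. For bounded $y_i$ and large $n$, all squares in (\ref{Kred}) belong to $\DR$. Substitute $z=atu$, so that
\[
1+az=p(u):=1+a^2tu,\qquad z-a=-a\,q(u),\qquad q(u):=1-tu,
\]
and put
\begin{equation}\label{fnsn}
\FR_n=u^{\rho-\tau_1}p^{k_1-1}q^{n-k_1},\qquad
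\GR_n=u^{\tau_2}p^{n-k_2}q^{k_2},\qquad
\omega_n=u^{-\rho}p^{-n}q^{-n-1}.
\end{equation}
Let $\la f,g\ra_n=\oint fg\,\omega_n\,\frac{du}{2\pi\I}$, the contour surrounding $0$ and $-1/(a^2t)$, but not $1/t$. Denote by $H_n$, $\Pi_n$ and $[\cdot,\cdot]_n$ the corresponding objects in (\ref{proj}). The left-hand side in Theorem \ref{main} is
\[
\BL_n:=\frac{(-a)^{k_1-k_2}(at)^{\tau_1-\tau_2}}{t(1+a^2)}\,\Kred(\xi_1,\eta_1;\xi_2,\eta_2).
\]

\begin{proposition}\label{prop:five}
If $\det H_n\neq0$, then $\DR$ is tilable and
\begin{equation}\label{five}
\begin{aligned}
\BL_n={}&-\Id_{\tau_1>\tau_2}\la\FR_n,\GR_n\ra_n+[\FR_n^-,\GR_n]_n+[\GR_n^-,\FR_n]_n\\
&+\la\Pi_n\FR_n,\GR_n\ra_n-[\FR_n^-,\GR_n^-]_n .
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
We have
\begin{align*}
F_{j_1,k_1}-aF_{j_1,k_1-1}&=(1+a^2)(at)^{\rho-\tau_1}(-a)^{n-k_1}\FR_n(u),\\
G_{j_2,k_2}&=(at)^{\tau_2}(-a)^{k_2}\GR_n(u),\\
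\Omega(z)\,dz&=(at)^{1-\rho}(-a)^{-n-1}\omega_n(u)\,du .
\end{align*}
The product of the three constants is $-t(1+a^2)(at)^{\tau_2-\tau_1}(-a)^{k_2-k_1}$. Rescaling the variable and multiplying the weight by a constant affect neither the invertibility of $H$, nor the projection, nor the operations $f\mapsto f^\pm$. So Proposition \ref{prop:inverse} applies, $\DR$ is tilable because $\det K\neq0$, and (\ref{Kred}) becomes
\[
\BL_n=\Id_{\tau_1\leq\tau_2}\la\FR_n,\GR_n\ra_n-[\FR_n^+,\GR_n^+]_n .
\]
To obtain (\ref{five}), write $\FR_n^+=\FR_n-\FR_n^-$ and $\GR_n^+=\GR_n-\GR_n^-$, expand, and use $[\FR_n,\GR_n]_n=\la\FR_n,\GR_n\ra_n-\la\Pi_n\FR_n,\GR_n\ra_n$.
\end{proof}

\section{The discrete tacnode kernel as a sum of five pairings}\label{sec:limitkernel}

Let $\la f,g\ra_\infty=\int_Lfg\,d\nu$, and denote by $H_\infty$, $\Pi_\infty$ and $[\cdot,\cdot]_\infty$ the corresponding objects in (\ref{proj}). The main statement of this section is the analogue of (\ref{five}).

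\begin{proposition}\label{prop:fivelimit}
We have $\Theta_\rk(0,0)=\det H_\infty\neq0$, and
\begin{equation}\label{fivelimit}
\begin{aligned}
\Ltac_{\rk,\rho,\beta}={}&-\BH^{\tau_1-\tau_2}(y_1-y_2)+[\FR^-,\GR]_\infty+[\GR^-,\FR]_\infty\\
&+\la\Pi_\infty\FR,\GR\ra_\infty-[\FR^-,\GR^-]_\infty .
\end{aligned}
\end{equation}
\end{proposition}

All the integrals involved converge absolutely, since $\FR$ and $\GR$ are never paired with each other. We need two lemmas.

\begin{lemma}\label{nondeg}
The matrix $H_\infty$ is invertible for all $\rk,\rho\geq0$ and $\beta\in\BR$.
\end{lemma}

\begin{proof}
Suppose that $P\in\PR$ satisfies $\la P,u^i\ra_\infty=0$ for $0\leq i<\rk$. For real $x$ put
\[
\phi(x):=\int_LP(u)e^{u^2-2\beta u-xu}\frac{du}{2\pi\I}
=P(-\partial_x)\frac{e^{-(x+2\beta)^2/4}}{2\sqrt\pi}=Q(x)e^{-(x+2\beta)^2/4},
\]
where $Q$ is a polynomial of the same degree as $P$. Since $u^{-s-1}=\int_0^\infty\frac{x^s}{s!}e^{-xu}dx$ on $L$, the hypothesis says that
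\[
\int_0^\infty x^{\rho-1-i}\phi(x)\,dx=0\quad(0\leq i<\min(\rho,\rk)),\qquad
\phi^{(i-\rho)}(0)=0\quad(\rho\leq i<\rk).
\]
If $\rk>\rho$, the second set of conditions makes $Q$ divisible by $x^{\rk-\rho}$. So in every case $x^{\rho-\rk}\overline{Q(x)}$ is a linear combination of the powers $x^{\rho-1-i}$ in the first set. Hence
\[
\int_0^\infty x^{\rho-\rk}|Q(x)|^2e^{-(x+2\beta)^2/4}dx=0,
\]
which forces $Q=0$ and $P=0$.
\end{proof}

\begin{lemma}\label{Heine}
Write $\Theta=\Theta_\rk(0,0)$, and $c_u(w)=1/(w-u)$ for $u\notin L$. Then $\Theta=\det H_\infty$, and
\begin{align}
\sum_{0\leq i,l<\rk}u^i(H_\infty^{-1})_{il}\,v^l&=\Theta^+_{\rk-1}(u,v)/\Theta,\label{id1}\\
(c_u-\Pi_\infty c_u)(v)&=\Theta_\rk(u,v)/\bigl((v-u)\Theta\bigr),\label{id2}\\
[c_u,c_v]_\infty&=\Theta^-_{\rk+1}(u,v)/\Theta.\label{id3}
\end{align}
\end{lemma}

\begin{proof}
Andr\'eief's identity states that
\[
\det\bigl(\la f_i,g_l\ra_\infty\bigr)_{1\leq i,l\leq s}
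=\frac1{s!}\int_{L^s}\det\bigl(f_i(w_\alpha)\bigr)\det\bigl(g_l(w_\alpha)\bigr)\prod_\alpha d\nu(w_\alpha).
\]
For monomials it gives $\Theta=\det H_\infty$.

The coefficient of $u^i$ in
\[
\Delta_{\rk-1}(w)\prod_\alpha(u-w_\alpha)=\Delta_\rk(w_1,\dots,w_{\rk-1},u)
\]
is $(-1)^{\rk-1-i}\det(w_\alpha^s)_{0\leq s<\rk,\,s\neq i}$. So by Andr\'eief's identity the coefficient of $u^iv^l$ in $\Theta^+_{\rk-1}(u,v)$ is the $(i,l)$ cofactor of the symmetric matrix $H_\infty$. This proves (\ref{id1}).

Next we have
\[
D_u(w_1,\dots,w_{\rk+1}):=\det\bigl(1,w_\alpha,\dots,w_\alpha^{\rk-1},c_u(w_\alpha)\bigr)_{1\leq\alpha\leq\rk+1}
=-\frac{\Delta_{\rk+1}(w)}{\prod_\alpha(u-w_\alpha)},
\]
as one sees by multiplying row $\alpha$ by $w_\alpha-u$. The Schur complement formula and Andr\'eief's identity give
\begin{align*}
\Theta\cdot(c_u-\Pi_\infty c_u)(v)
&=\det\begin{pmatrix}H_\infty&\la w^i,c_u\ra_\infty\\ v^l&c_u(v)\end{pmatrix}\\
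&=\frac1{\rk!}\int_{L^\rk}\Delta_\rk(w)\,D_u(w_1,\dots,w_\rk,v)\prod_\alpha d\nu(w_\alpha),\\
\Theta\cdot[c_u,c_v]_\infty
&=\det\begin{pmatrix}H_\infty&\la w^i,c_u\ra_\infty\\ \la c_v,w^l\ra_\infty&\la c_v,c_u\ra_\infty\end{pmatrix}\\
&=\frac1{(\rk+1)!}\int_{L^{\rk+1}}D_v(w)D_u(w)\prod_\alpha d\nu(w_\alpha).
\end{align*}
In the first case the identity is applied to each minor in the expansion along the last row. Inserting the value of $D_u$ gives (\ref{id2}) and (\ref{id3}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fivelimit}]
The first assertion is contained in the two lemmas. For $f=\FR$ or $f=\GR$, and $w\in L$, we have
\[
f^-(w)=\oint_{\Gamma_0}f(u)\,c_u(w)\,\frac{du}{2\pi\I}.
\]
Insert this in (\ref{fivelimit}). By (\ref{id2}), the second and third terms become the second and third lines of (\ref{Ltac}). By (\ref{id1}) and (\ref{id3}), the fourth and fifth terms become the fourth and fifth lines.
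\end{proof}

\section{The limit of $\BL_n$ to the discrete tacnode kernel}\label{sec:limit}

All estimates in this section are uniform for bounded $y_1,y_2$. For bounded $u$ and integers $\lambda,\mu=O(n)$, Taylor's formula gives
\begin{equation}\label{Taylor}
p^\lambda q^\mu=\exp\Bigl(t(a^2\lambda-\mu)u-\tfrac12t^2(a^4\lambda+\mu)u^2+O(t)\Bigr).
\end{equation}
Since $a^2=1+2\beta t+O(t^2)$ and $t(2k_i-n)=y_i$, it follows that
\begin{equation}\label{local}
\FR_n=\FR\cdot(1+O(t)),\qquad\GR_n=\GR\cdot(1+O(t)),\qquad\omega_n=\omega\cdot(1+O(t))
\end{equation}
for bounded $u$.

\begin{lemma}\label{moments}
For each fixed $i\in\BZ$, and for $(f_n,f)$ equal to $(1,1)$, $(\FR_n,\FR)$ or $(\GR_n,\GR)$,
\[
\la u^i,f_n\ra_n=\la u^i,f\ra_\infty+o(1).
\]
\end{lemma}

\begin{proof}
By (\ref{fnsn}), the integrand $u^if_n\omega_n$ is a fixed power of $u$ times $p^{-\lambda}q^{-\mu}$, where $(\lambda,\mu)$ is
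\[
(n,\,n+1),\qquad(n+1-k_1,\,k_1+1)\qquad\text{or}\qquad(k_2,\,n+1-k_2).
\]
In each case $\lambda,\mu\geq0$ and $\lambda+\mu\geq n$. So for large $n$ the integrand is $O(u^{-2})$ at infinity, and the contour can be opened into the line $L$.

For $u=1+\I s$ and large $n$,
\[
\Bigl|\frac{p(u)}{p(1)}\Bigr|^2\geq1+\frac{s^2}{2n},\qquad
\Bigl|\frac{q(u)}{q(1)}\Bigr|^2\geq1+\frac{s^2}{2n}.
\]
Moreover $p(1)^{-\lambda}q(1)^{-\mu}$ is bounded, by (\ref{local}). Hence, for any fixed $n_0$ and all large $n\geq n_0$,
\[
|p^{-\lambda}q^{-\mu}|\leq C\Bigl(1+\frac{s^2}{2n}\Bigr)^{-n/2}\leq C\Bigl(1+\frac{s^2}{2n_0}\Bigr)^{-n_0/2}.
\]
For $n_0$ large enough this gives an integrable majorant, and the lemma follows from (\ref{local}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{moments} and \ref{nondeg}, $H_n$ converges to the invertible matrix $H_\infty$. So Proposition \ref{prop:five} applies for large $n$. We compare (\ref{five}) with (\ref{fivelimit}).

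The principal parts $\FR_n^-$ and $\GR_n^-$ are combinations of finitely many fixed powers of $u$. By (\ref{local}) and Cauchy's formula, their coefficients differ by $O(t)$ from those of $\FR^-$ and $\GR^-$. By (\ref{proj}), each of the last four terms of (\ref{five}) is a fixed polynomial in these coefficients, the entries of $H_n^{-1}$, and finitely many of the pairings in Lemma \ref{moments}. Therefore it differs by $o(1)$ from the corresponding term of (\ref{fivelimit}).

For the first term, let $\ell=\tau_1-\tau_2\geq1$ and $d=k_1-k_2=(y_1-y_2)/(2t)$. Then
\begin{equation}\label{free}
\la\FR_n,\GR_n\ra_n=\oint\frac{p^{d-1}}{u^\ell\,q^{d+1}}\,\frac{du}{2\pi\I},
\end{equation}
and the integrand is $O(u^{-3})$ at infinity.
\begin{itemize}
\item If $d<0$, there is no pole outside the contour, and the integral is $0$.
\item If $d>0$, the only pole inside is $u=0$. By (\ref{Taylor}), $p^{d-1}q^{-d-1}=e^{(y_1-y_2)u}(1+O(t))$, so the integral is $(y_1-y_2)^{\ell-1}/(\ell-1)!+O(t)$.
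\item If $d=0$, the only pole outside is $u=1/t$, and the integral is $t^{\ell-1}/(1+a^2)$.
\end{itemize}
In all three cases (\ref{free}) equals $\BH^\ell(y_1-y_2)+O(t)$. This ends the proof of Theorem \ref{main}.
\end{proof}

\section{Rectangles with $m\leq M-1$}\label{sec:case2}

\begin{proof}[Proof of Theorem \ref{case2}]
Now $\rho=M-1-m$ and $\rk=n-m$. In (\ref{FG}), replace the powers of $z$ by $z^{j-m}$ in $F_{j,k}$ and by $z^{M-1-j}$ in $G_{j,k}$. In (\ref{form}), let $\gamma$ surround $-1/a$, but neither $0$ nor $a$. Then (\ref{product}), (\ref{null}) and Step 1 in the proof of Proposition \ref{prop:inverse} are unchanged.

We check Step 2. In case {\em (a)}, the degree of $G^+_{j,k}$ is at most $n-m-1=\rk-1$. In cases {\em (b)} and {\em (c)} we have $j\leq M-1$, so (\ref{bdry}) still holds. In case {\em (b)}, $\Omega G_{j,k}=z^{m-j}(z-a)^{-n-1}$, and the integrand is regular at $-1/a$. In case {\em (c)}, $\Omega G_{j,k}=z^{m-j}(1+az)^{-n-1}$ with $0\leq j\leq m$. By this and (\ref{product}), the integrand is regular at $0$ and $a$, and it is $O(z^{-2})$ as before. So (\ref{inverse}) holds.

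In Section \ref{sec:rescale} we now have $j_i=M-1-\tau_i$. Substitute $z=-atu$, so that $p=1-a^2tu$ and $q=1+tu$, and keep the definitions (\ref{fnsn}). Define $\la\cdot,\cdot\ra_n$ by a {\em negatively} oriented contour about $1/(a^2t)$. This reversal cancels the sign in $dz=-at\,du$. Hence (\ref{five}) holds with $(-at)^{\tau_1-\tau_2}$ in place of $(at)^{\tau_1-\tau_2}$ in the definition of $\BL_n$.

The new contour again opens into the upward line $L$. Formula (\ref{Taylor}) holds with $-u$ in place of $u$ on the right. Therefore (\ref{local}) and Lemma \ref{moments} hold with $(\beta,y_1,y_2)$ replaced by $(-\beta,-y_1,-y_2)$ in (\ref{limitfns}). This takes care of $H_n$ and of the last four terms.

Finally, the integral (\ref{free}) vanishes for $d>0$. For $d<0$ it is the residue at $0$, and for $d=0$ it is $(a^2t)^{\ell-1}a^2/(1+a^2)$. In each case it equals $\BH^\ell(y_2-y_1)+O(t)$, which ends the proof of Theorem \ref{case2}.
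\end{proof}

\end{document}
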